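\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}

\begin{document}

\title[$p$-Laplacian Neumann problems up to critical growth]{A priori bounds and multiplicity of positive solutions for $p$-Laplacian Neumann problems up to critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<+\infty$. We consider positive radial solutions of $-\Delta_pu=f(u)$ in a ball of $\mathbb R^N$ with Neumann boundary conditions. We extend the a priori bounds and the multiplicity theorems of Boscaggin, Colasuonno and Noris to arbitrary growth if $p>N$, to Trudinger--Moser subcritical nonlinearities if $p=N$, and to a class including Sobolev-critical nonlinearities if $p<N$. In the last case blow-up is governed by the limit of $s-p^*F(s)/f(s)$, where $F'=f$. For $f(s)=s^{p^*-1}-s^{\ell-1}$ we find the threshold $\ell=p^*-1$. For $-\Delta u+u=u^{(N+2)/(N-2)}$ we prove that the radial solutions are a priori bounded in every ball if and only if $N\le6$. This settles the remaining cases of a conjecture of Bonheure, Casteras and Premoselli.
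\end{abstract}

\maketitle

\section{Introduction}
\subsection{Motivations, assumptions and main results}
This paper deals with the radial solutions of
\begin{equation}\label{main}
-\Delta_pu=f(u)\ \text{ in }\mathcal B(R),\qquad u>0\ \text{ in }\mathcal B(R),\qquad \partial_\nu u=0\ \text{ on }\partial\mathcal B(R),
\end{equation}
where $1<p<+\infty$ and $\mathcal B(R)\subset\mathbb R^N$ is the ball of radius $R$ centred at the origin. The prototype is $f(s)=s^{q-1}-s^{\ell-1}$ with $p\le\ell<q$. We say that \emph{the a priori bound holds} if the radial solutions of \eqref{main} form a bounded subset of $C^1(\overline{\mathcal B(R)})$. We write $p^*=Np/(N-p)$ if $p<N$ and $p^*=+\infty$ otherwise, and we set
\[
F(s):=\int_1^sf(\sigma)\,d\sigma,\qquad f^*(s):=\max_{[1,s]}f .
\]
Conjugate exponents are denoted by $p'$, $\ell'$, $N'$.

The theory of solutions with $u(0)<1$ does not depend on the growth of $f$, see \cite{BGT,BCN1}. For $u(0)>1$ the growth matters, and the a priori bound can fail for supercritical powers \cite{Mi}. Boscaggin, Colasuonno and Noris \cite[Theorems 1.2--1.4]{BCN2} proved the a priori bound, and multiplicity of solutions with $u(0)>1$, provided that
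\begin{equation}\label{old}
\limsup_{s\to+\infty}\frac{f(s)}{s^{p-1}}<+\infty\quad\text{or}\quad
\limsup_{s\to+\infty}\frac{sf^*(s)}{F(\eta s)}<p^*\ \text{ for some }\eta\in(0,1).
\end{equation}
This keeps $f$ below a subcritical power, also when $p\ge N$, and they propose the critical case as an open direction. In an annulus they need no growth condition, which is why we only consider balls.

At critical growth, most of what is known concerns
\begin{equation}\label{LNT}
-\Delta u+u=u^{\frac{N+2}{N-2}},\quad u>0\ \text{ in }\mathcal B(R),\qquad\partial_\nu u=0\ \text{ on }\partial\mathcal B(R),\qquad N\ge3 .
\end{equation}
The existence of non-constant radial solutions in small balls was studied by shooting in \cite{AY91,BKP}; see also \cite{AKY} and, for a quasilinear equation, \cite{AY97}. Bonheure, Casteras and Premoselli \cite[Theorem 1.2]{BCP} proved that sequences of radial solutions of \eqref{LNT} \emph{with bounded energy} are precompact, except possibly for one radius when $N=3$ and for a sequence of radii when $N=6$. They conjectured that there are no exceptions \cite[Conjecture 1.3]{BCP}.

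As in \cite{BCN2}, we always assume
\begin{itemize}
\item[$(f_{\rm reg})$] $f\in C([0,+\infty))\cap C^1((0,+\infty))$;
\item[$(f_{\rm eq})$] $f(0)=f(1)=0$, $f<0$ in $(0,1)$, $f>0$ in $(1,+\infty)$;
\item[$(f_0)$] $\liminf_{s\to0^+}f(s)/s^{p-1}>-\infty$.
\end{itemize}
For $p<N$ we let $\gamma:=N(p-1)/(N-p)$ and
\[
\beta^-:=\liminf_{s\to+\infty}\Big(s-p^*\frac{F(s)}{f(s)}\Big),\qquad
\beta^+:=\limsup_{s\to+\infty}\Big(s-p^*\frac{F(s)}{f(s)}\Big).
\]
Our replacement for \eqref{old} is the following.
\begin{itemize}
\item[$(f_\infty)$] One of these conditions holds:
\begin{itemize}
\item[(a)] $p>N$;
\item[(b)] $p=N$ and $\limsup_{s\to+\infty}s^{-1}\log f(s)\le0$;
\item[(c)] $p<N$ and $f(s)=o(s^\gamma)$ as $s\to+\infty$;
\item[(d)] $p=N$, $F$ is unbounded and $\limsup_{s\to+\infty}\frac{sf(s)}{F(s)\log F(s)}<N'$;
\item[(e)] $p<N$ and $\beta^+<0$.
\end{itemize}
\end{itemize}

\begin{remark}
(i) Condition \eqref{old} implies $(f_\infty)$. If $p=N$, it forces polynomial growth. If $p<N$, its first alternative gives (c), because $\gamma>p-1$. The second gives $\limsup sf/F<p^*$, hence $\beta^+=-\infty$.

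(ii) The following behaviours for large $s$ satisfy $(f_\infty)$ but not \eqref{old}.
\begin{itemize}
\item For $p>N$: any superpolynomial growth.
\item For $p=N$: $f(s)=e^{s^\alpha}$, for every $\alpha>0$ below the Trudinger--Moser exponent $N'$.
\item For $p<N$: $f(s)=s^{p^*-1}(\log s)^{-\alpha}$ for every $\alpha>0$, and the critical functions $f(s)=s^{p^*-1}+s^{\ell-1}$ with $p^*-1\le\ell<p^*$.
\end{itemize}
For Dirichlet problems, the logarithmic example with $\alpha$ large enough is treated in \cite{DP}.\hfill$\diamond$
\end{remark}

\begin{theorem}\label{th:bound}
If $(f_\infty)$ holds, then the a priori bound holds for every $R>0$.
\end{theorem}

When $0\le\beta^+<+\infty$ we can still locate the possible blow-up. Let $u_d$ be the radial solution of $-\Delta_pu=f(u)$ with $u(0)=d\ge0$ and $u'(0)=0$.

\begin{theorem}\label{th:limit}
Let $p<N$ and $\beta^+<+\infty$, and let $u_n$ be radial solutions of \eqref{main} with $\|u_n\|_{C^1}\to+\infty$. Then a subsequence converges in $C^1_{\rm loc}((0,R])$ to $u_B$, for some $B$ with $\max\{0,\beta^-\}\le B\le\beta^+$. Moreover:
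\begin{itemize}
\item[(i)] if $\beta^+=0$, the non-monotone radial solutions are bounded in $C^1$;
\item[(ii)] if $\beta^-=\beta^+=\beta>0$, the a priori bound holds whenever $u_\beta'(R)\ne0$.
\end{itemize}
\end{theorem}

For the multiplicity result, let $\lambda_k^{\rm rad}$ be the $k$-th radial Neumann eigenvalue of $-\Delta_p$ in $\mathcal B(R)$, and assume
\begin{itemize}
\item[$(f_1)$] the limit $C_1:=\lim_{s\to1}\frac{f(s)}{|s-1|^{p-2}(s-1)}\in[0,+\infty]$ exists.
\end{itemize}
A radial solution is \emph{of type $j$} if $u(0)>1$ and $u-1$ has exactly $j$ zeros in $(0,R)$.

\begin{theorem}\label{th:mult}
Assume $(f_1)$. Suppose either that $(f_\infty)$ holds, and set $j_0=1$, or that $p<N$ and $\beta^+=0$, and set $j_0=2$. Let $k\ge1$.
\begin{itemize}
\item[(i)] If $C_1>\lambda_{k+1}^{\rm rad}$, then \eqref{main} has a solution of type $j$ for each $j_0\le j\le k$.
\item[(ii)] If $C_1=0$, there is $R_*(k)$ such that, for $R>R_*(k)$, problem \eqref{main} has a solution of type $j$ for each $1\le j\le k$, and a second one for each $j_0\le j\le k$.
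\end{itemize}
\end{theorem}

Adding the solutions with $u(0)<1$ found in \cite{BCN1}, we recover under $(f_\infty)$ the $2k$, respectively $4k$, solutions of \cite{BCN2}. When $\beta^+=0$, at most one of them is lost.

We now turn to the critical prototype
\begin{equation}\label{proto}
f(s)=s^{p^*-1}-s^{\ell-1},\qquad 1<p<N,\quad p\le\ell<p^* .
\end{equation}

\begin{theorem}\label{th:proto}
Let $f$ be given by \eqref{proto}.
\begin{itemize}
\item[(i)] Let $\ell<p^*-1$. Then $\beta^+=0$, and the a priori bound holds for every $R\ne R_0$, where $R_0=R_0(N,p,\ell)$ satisfies
\[
\begin{array}{ll}
R_0=0&\text{if }\ell>p\text{ and }p^*<\ell+\ell',\ \text{ or if }\ell=p\text{ and }N\ge p^2,\\
0<R_0<+\infty&\text{if }\ell>p\text{ and }p^*=\ell+\ell',\ \text{ or if }\ell=p\text{ and }N<p^2,\\
R_0=+\infty&\text{if }\ell>p\text{ and }p^*>\ell+\ell'.
\end{array}
\]
If $R<R_0$, the conclusions of Theorem \ref{th:mult} hold with $j_0=1$.
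\item[(ii)] Let $\ell=p^*-1$. Then the a priori bound holds for every $R$ outside the discrete set of critical points of $u_{1/\ell}$.
\item[(iii)] Let $\ell>p^*-1$ and $p\ge2N/(N+1)$. Then the a priori bound fails for all $R$ in a nonempty open interval.
\end{itemize}
\end{theorem}

For \eqref{LNT} we can also handle the exceptional radii.

\begin{theorem}\label{th:LNT}
The a priori bound for \eqref{LNT} holds for every $R>0$ if and only if $N\le6$.
\end{theorem}

The conjecture in \cite{BCP} also allows sign-changing radial solutions, but these do not exist, by Pohozaev's identity. Hence Theorem \ref{th:LNT} proves its two open cases. It also shows that the energy bound in \cite[Theorem 1.2]{BCP} is superfluous for $N\le6$ and cannot be removed for $N\ge7$. For other values of $(p,\ell)$ we do not know what happens at the exceptional radii of Theorem \ref{th:proto}.

\subsection{Ideas of the proofs and organization of the paper}
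We follow the shooting scheme of \cite{BCN1,BCN2}. Its key step is an elastic-type property: if $d$ is large, then $u_d+|u_d'|$ is large as long as $u_d$ is positive. In \cite{BCN2}, after \cite{CK,GHMZ}, this is obtained by showing that a Pohozaev function diverges with $d$. At critical growth there is no such divergence in general.

We use instead only the \emph{monotonicity} of the Pohozaev function of $u-b$, for a constant $b>\beta^+$. It confines the trajectory in the Emden--Fowler plane, and forces $u_d$ to leave its peak along a $p$-harmonic function whose constant term is at most $b+o(1)$. If $b<0$, this makes $u_d$ cross zero steeply. Otherwise the constant term is the initial value of the limit solution.

Several tools come from earlier work. Tangent lines in Emden--Fowler variables are used in this context by Atkinson and Peletier \cite{AP}. For $p=2$, the first turning point of $u_d$ was studied in the papers on the critical case quoted above, which overlap with Proposition \ref{pr:turn}. The value $1/2$ in dimension six is also known, see \cite{BCP}. In dimension three we use a multiplier of the kind introduced by Brezis and Nirenberg \cite{BN}. To construct unbounded sequences we count intersections with a singular solution, as Miyamoto \cite{Mi} does for supercritical powers.

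Section \ref{S2} sets up the shooting. Section \ref{S3} treats general nonlinearities and Section \ref{S4} the critical prototype. The theorems are proved in Section \ref{S5}, with a rotation estimate postponed to the Appendix.

\section{The shooting approach}\label{S2}
We extend $f$ by zero on $(-\infty,0)$ and put $\varphi_p(s)=|s|^{p-2}s$. In terms of the flux $m=-r^{N-1}\varphi_p(u')$, the Cauchy problem reads
\begin{equation}\label{cauchy}
u'=-\varphi_{p'}\big(m\,r^{1-N}\big),\qquad m'=r^{N-1}f(u),\qquad u(0)=d,\quad m(0)=0 .
\end{equation}

\begin{lemma}[{\cite[Lemmas 2.1 and 2.2]{BCN2}}]
For every $d\ge0$, problem \eqref{cauchy} has a unique global solution $(u_d,m_d)$. It depends continuously on $d$, uniformly on bounded intervals. The radial solutions of \eqref{main} are the functions $u_d$ with $d>0$ and $m_d(R)=0$.
\end{lemma}

The energy $H:=|u'|^p/p'+F(u)\ge0$ satisfies
\begin{equation}\label{energy}
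-\frac{(N-1)p'}{r}H\le H'=-\frac{N-1}{r}|u'|^p\le0 .
\end{equation}
In particular, a bound on $d$ gives a bound on $u_d$ in $C^1([0,R])$.

Uniqueness, and hence continuous dependence, also holds for data at a positive radius, in both directions, as long as $u>0$. Indeed, the system is locally Lipschitz where $m\neq0$. Where $m=0$ and $u\ne1$, we can take $m$ as the independent variable. Finally, by \eqref{energy}, non-constant solutions never reach $(1,0)$.

For $d>1$, let $\theta_d$ be the continuous polar angle of $(u_d-1,m_d)$ with $\theta_d(0)=0$. Then
\[
\theta_d'=\frac{r^{N-1}(u_d-1)f(u_d)+m_d\,\varphi_{p'}(m_dr^{1-N})}{(u_d-1)^2+m_d^2}\ge0,
\]
with strict inequality where $u_d=1$. The map $d\mapsto\theta_d(R)$ is continuous, and $u_d$ is a solution of type $j$ if and only if $\theta_d(R)=j\pi$. The next lemma is stated in \cite{BCN2} for a $p$-polar angle, which crosses the axes at the same radii as $\theta_d$.

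\begin{lemma}[{\cite[Lemma 2.5]{BCN2}}]\label{le:near1}
Assume $(f_1)$ and let $k\ge1$. If $C_1>\lambda_{k+1}^{\rm rad}$, then $\theta_d(R)>k\pi$ for $d>1$ close to $1$. If $C_1=0$, then $\theta_d(R)<\pi$ for $d>1$ close to $1$.
\end{lemma}

\section{The elastic-type property}\label{S3}
We write $u_n=u_{d_n}$ and $m_n=m_{d_n}$. The letters $c,C$ denote positive constants independent of $n$. We call a sequence $d_n\to+\infty$ \emph{inelastic} if there are $K\ge1$ and $r_n\in(0,R]$ such that
\[
u_n>0\ \text{ in }[0,r_n),\qquad u_n(r_n)+|u_n'(r_n)|\le K .
\]
The elastic-type property of \cite{BCN2} says precisely that no such sequence exists.

For $d>1$, the flux $m_d$ increases as long as $u_d>1$. If $u_d$ vanishes at a point where $m_d>0$, then $m_d$ is constant from there on. So $0\le u_d<1$ at the first positive critical point, if there is one. Consequently, \emph{a sequence $d_n\to+\infty$ is inelastic whenever each $u_n'$ vanishes somewhere in $(0,R]$}. For the same reason, we may always assume that $u_n'<0$ in $(0,r_n)$.

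Fix an inelastic sequence. Since $f$ is bounded from below, \eqref{cauchy} and \eqref{energy} give constants $M$ and $K'\ge K$ such that
\begin{equation}\label{flux}
0\le m_n\le M\ \text{ in }[0,r_n],\qquad u_n\le K'\ \text{ in }[r_n,R].
\end{equation}
For $u_n(r_n)<s<d_n$, let $\rho_n(s)$ be the point of $(0,r_n)$ where $u_n=s$. Integrating the inequality $m_n\le f^*(d_n)r^N/N$, as in \cite{CK,BCN2}, we get
\begin{equation}\label{core}
\rho_n(d_n/2)^p\,f^*(d_n)\ge c\,d_n^{\,p-1}.
\end{equation}

\begin{lemma}\label{le:growth}
In cases {\rm(a), (b), (c)} of $(f_\infty)$ there is no inelastic sequence.
\end{lemma}
\begin{proof}
By \eqref{flux},
\begin{equation}\label{upper}
u_n(r)\le K+M^{\frac1{p-1}}\int_r^Rt^{-\frac{N-1}{p-1}}\,dt\qquad\text{in }(0,r_n].
\end{equation}
If $p>N$, this bounds $d_n$. If $p=N$, it gives $\rho_n(d_n/2)\le Ce^{-cd_n}$, so $f^*(d_n)\ge ce^{cd_n}$ by \eqref{core}. If $p<N$, it gives $\rho_n(d_n/2)\le Cd_n^{-(p-1)/(N-p)}$, so $f^*(d_n)\ge cd_n^\gamma$. In each case we have a contradiction.
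\end{proof}

\begin{lemma}\label{le:TM}
In case {\rm(d)} of $(f_\infty)$ there is no inelastic sequence.
\end{lemma}
\begin{proof}
Choose $\alpha\in(0,N')$ with $sf\le\alpha F\log F$ for large $s$. Integration gives $\log F(s)\le Cs^\alpha$, and so $f^*(s)\le e^{Cs^\alpha}$ for large $s$.

Suppose that $(d_n)$ is inelastic and put $L(r)=\log(R/r)$. Since $p=N$, we have $(r^NH)'=Nr^{N-1}F(u)\ge0$. Hence $r^NF(u_n)\le C$ in $(0,r_n]$, that is, $NL\ge\log F(u_n)-C$. The function
\[
V:=m_nu_n-m_n^{N'}L-N'Lr^NF(u_n)
\]
tends to $0$ as $r\to0$. Using $u_n'=-m_n^{1/(N-1)}/r$, we find
\[
V'=r^{N-1}\big[u_nf(u_n)-N'(NL-1)F(u_n)\big].
\]
So there are $\eps>0$ and $s>K'$ such that $V'\le-\eps r^{N-1}u_nf(u_n)$ in $(0,\rho_n]$, where $\rho_n=\rho_n(s)$. With $\mu_n:=m_n(\rho_n)\le M$, this yields
\begin{equation}\label{TM}
\eps\int_0^{\rho_n}t^{N-1}u_nf(u_n)\,dt\le\mu_n^{N'}L(\rho_n)+C .
\end{equation}

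In $[\rho_n,r_n]$ we have $m_n(r)\ge\mu_n-Cr^N$. Moreover $m_n(r_n)\le Cr_n^{N-1}$, so $\mu_n\le Cr_n^{N-1}$. Thus there are radii $\tau_n$, with $c\mu_n^{1/(N-1)}\le\tau_n\le r_n$, such that $m_n\ge\mu_n/2$ in the (possibly empty) interval $[\rho_n,\tau_n]$. Since $u_n\ge0$ there, $(\mu_n/2)^{1/(N-1)}\log(\tau_n/\rho_n)\le s$. Therefore
\[
\mu_n^{1/(N-1)}L(\rho_n)\le C+\mu_n^{1/(N-1)}L(\tau_n)\le C,
\]
and the right-hand side of \eqref{TM} is bounded. It follows that
\[
\int_0^{\rho_n}t^{N-1}|u_n'|^N\,dt=\int_0^{\rho_n}t^{N-1}f(u_n)(u_n-s)\,dt\le C .
\]
By H\"older's inequality, $u_n\le s+CL^{1/N'}$ in $(0,\rho_n]$. Hence $\rho_n(d_n/2)\le R\exp(-cd_n^{N'})$, and \eqref{core} gives $f^*(d_n)\ge\exp(cd_n^{N'})$ for large $n$. This contradicts $\alpha<N'$.
\end{proof}

From now on in this section $p<N$. We set
\[
a:=\frac{N-p}{p},\qquad\kappa:=\frac{N-p}{p-1},\qquad h(X):=X^{p-1}\Big(1-\frac X\kappa\Big).
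\]
Then $N=ap^*=\gamma\kappa$. The function $h$ increases in $[0,a]$ and decreases in $[a,+\infty)$. A dot denotes $r\,\frac{d}{dr}$.

Let $b\in\mathbb R$, and let $u$ solve the equation in an interval where $u>\max\{1,b\}$ and $m\ge0$. We define
\[
y:=u-b,\qquad w:=r^ay,\qquad X:=-\frac{ru'}{y},\qquad z:=u+\frac{ru'}{\kappa}=u-\frac{m^{1/(p-1)}}{\kappa\,r^{\kappa}} .
\]
Thus $z(r)$ is the constant term of the radial $p$-harmonic function tangent to $u$ at $r$. It decreases, because $m$ increases. Moreover
\[
\dot y=-Xy,\qquad\dot w=(a-X)w,\qquad z-b=y\Big(1-\frac X\kappa\Big),\qquad my=w^pX^{p-1}.
\]
The Pohozaev function of $u-b$ is
\begin{equation}\label{P}
P_b:=r^NH-amy=r^NF(u)-am(z-b)=r^NF(u)-aw^ph(X).
\end{equation}
By \eqref{cauchy} and \eqref{energy},
\begin{equation}\label{Pdot}
\dot P_b=ar^N\big[p^*F(u)-(u-b)f(u)\big].
\end{equation}
Differentiating $Z:=X^{p-1}=mr^{p-N}y^{1-p}$, and then using \eqref{P} and \eqref{Pdot}, we obtain
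\begin{equation}\label{Zdot}
\dot Z=-(N-p)h(X)+\frac{r^pf(u)}{y^{p-1}}=p\,h(X)+\frac{NP_b-\dot P_b}{aw^p}.
\end{equation}

In the next two lemmas we assume $\beta^+<+\infty$, and we fix $b>\beta^+$ and $s_0>\max\{1,b\}$ such that
\begin{equation}\label{Hb}
(s-b)f(s)\le p^*F(s)\qquad\text{for }s\ge s_0 .
\end{equation}
Along $u_d$, the function $P_b$ is then nonnegative and nondecreasing as long as $u_d\ge s_0$.

\begin{lemma}\label{le:dich}
There are $w_1,C>0$ with the following property. Suppose that $u_d\ge s_0$ in $[0,\rho]$ and that $w(r)\le w_1$ for some $r\in(0,\rho]$. Then one of the following holds:
\begin{itemize}
\item[(i)] $X(r)<a/2$ and $d-b\le Cy(r)$;
\item[(ii)] in $[r,\rho]$, we have $X>a$, $w$ is decreasing, and $1-X/\kappa\le Cw^{p^*-p}$.
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{Hb}, $F(s)/(s-b)^{p^*}$ is nonincreasing for $s\ge s_0$. Hence $r^NF(u_d)\le Cw^{p^*}$, and $P_b\ge0$ gives
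\begin{equation}\label{barrier}
h(X)\le C_0w^{p^*-p}\qquad\text{in }(0,\rho].
\end{equation}
Choose $w_1$ with $C_0w_1^{p^*-p}<h(a/2)$. Then $X\notin[a/2,a]$ wherever $w\le w_1$.

If $X(r)>a$, then $w$ decreases to the right of $r$, so both $X>a$ and $w\le w_1$ persist. Now \eqref{barrier} gives (ii).

If $X(r)<a/2$, then in the same way $X<a/2$ and $w\le w_1$ in $(0,r]$. There $\dot w\ge aw/2$, and $X\le Cw^{(p^*-p)/(p-1)}$ by \eqref{barrier}. Hence
\[
\log\frac{d-b}{y(r)}=\int_0^rX\,\frac{dt}t\le C\int_0^{w_1}w^{\frac{p^*-p}{p-1}-1}\,dw\le C .\qedhere
\]
\end{proof}

\begin{lemma}\label{le:rho}
If $(d_n)$ is inelastic and $s>\max\{s_0,K'\}$, then $\rho_n(s)\to0$.
\end{lemma}
\begin{proof}
Suppose that $\rho_n(s)\ge\rho_0>0$ along a subsequence. By \eqref{flux} and \eqref{upper}, a further subsequence converges in $C^1_{\rm loc}((0,\rho_0])$ to a solution $u\ge s$ of the equation. Its flux satisfies $0<m\le M$, and its function $P_b$ is nonnegative and nondecreasing. Below, $y,w,X,z$ refer to $u$.

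First, $w\ge w_2:=\min\{w_1,w(\rho_0)\}$ in $(0,\rho_0]$. Indeed, suppose that $w(r)<w_2$, and apply Lemma \ref{le:dich} to $u_n$ at $r$. Alternative (i) fails for large $n$, since $u_n(r)$ is bounded. Alternative (ii) gives $w(\rho_0)\le w(r)$ in the limit, which is absurd.

Next, we claim that $y\ge cr^{-\kappa}$ in $(0,\rho_0]$. If $z<b$ throughout, then $X>\kappa$, so $r^\kappa y$ decreases and the claim follows. Otherwise $z\ge b$ near $0$, that is, $0\le X\le\kappa$. By \eqref{Zdot},
\[
r\frac d{dr}\Big(Z+\frac{P_b}{aw_2^p}\Big)\ge p\,h(X)\ge0\qquad\text{near }0 .
\]
The function in brackets is nonnegative. So it has a finite limit as $r\to0$, and $\int_0h(X)\,dr/r<+\infty$. Since $P_b$ has a limit, so does $X$, and this limit is a zero of $h$. It cannot be $0$, for then $w\to0$. Hence $X\to\kappa$ and $\int_0(\kappa-X)\,dr/r<+\infty$. Thus $r^\kappa y$ has a positive limit, and the claim follows again.

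Now take $\sigma=u(r)$ as variable of integration. By the claim, $r\ge c\sigma^{-1/\kappa}$. Also $r^{N-1}/|u'|=r^{N+\kappa}m^{-1/(p-1)}$. Therefore
\[
M\ge\int_0^{\rho_0}r^{N-1}f(u)\,dr\ge c\int_{u(\rho_0)}^{+\infty}\frac{f(\sigma)}{\sigma^{\gamma+1}}\,d\sigma .
\]
The convergence of this integral implies $F(\sigma)=o(\sigma^{\gamma+1})$. By \eqref{Hb}, $f(\sigma)=o(\sigma^\gamma)$, which contradicts Lemma \ref{le:growth}.
\end{proof}

\begin{proposition}\label{pr:limit}
Let $p<N$ and $\beta^+<+\infty$, and let $(d_n)$ be inelastic. Along a subsequence, there are $B$ with $\max\{0,\beta^-\}\le B\le\beta^+$ and radii $\sigma_n\in(0,r_n)$, $\sigma_n\to0$, such that
\[
u_n\to u_B\ \text{ in }C^1_{\rm loc}((0,R]),\qquad\max_{[\sigma_n,R]}|u_n-u_B|\to0 .
\]
In particular, if $\beta^+<0$ there is no inelastic sequence.
\end{proposition}
\begin{proof}
Take $b$ and $s_0$ as above, and $s>\max\{s_0,K',b+1\}$. Let $\rho_n=\rho_n(s)$ and $\mu_n=m_n(\rho_n)$, and let $z_n$ be the value of $z$ for $u_n$ at $\rho_n$. By Lemma \ref{le:rho}, the value of $w$ at $\rho_n$ tends to $0$. Alternative (i) of Lemma \ref{le:dich} fails there, so (ii) gives $z_n\le b+o(1)$. Thus
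\[
\mu_n=[\kappa(s-z_n)]^{p-1}\rho_n^{N-p}\ge c\rho_n^{N-p}.
\]
In $[\rho_n,R]$ we have $u_n\le s$, hence $|m_n(r)-\mu_n|\le Cr^N$. With $\sigma_n:=\rho_n\log(1/\rho_n)$ we obtain
\begin{equation}\label{neck}
\sigma_n^N=o(\mu_n),\qquad m_n=(1+o(1))\mu_n\ \text{ uniformly in }[\rho_n,\sigma_n].
\end{equation}
In this interval $|u_n'|^{p-1}\ge c\rho_n^{N-p}\sigma_n^{1-N}\to+\infty$, so $r_n>\sigma_n$. Integrating $u_n'$, we get
\[
0<u_n(\sigma_n)=s-(1+o(1))(s-z_n).
\]
Hence, along a subsequence, $z_n$ and $u_n(\sigma_n)$ converge to the same $B\in[0,b]$. Moreover $\mu_n\le C\rho_n^{N-p}\to0$.

In $[\sigma_n,R]$ we now have $|u_n'|\le C(\rho_n^\kappa r^{-\kappa-1}+r^{1/(p-1)})$. Since $\rho_n/\sigma_n\to0$, this gives $|u_n(r)-B|\le o(1)+Cr^{p'}$ there. Also
\[
m_n(r)=o(1)+\int_{\sigma_n}^rt^{N-1}f(u_n)\,dt .
\]
By the Arzel\`a--Ascoli theorem, a subsequence converges in the stated sense to a solution of \eqref{cauchy} with $d=B$, which is $u_B$.

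Finally, let $b_1<\beta^-$ and take $s$ large. By \eqref{Pdot}, $P_{b_1}\le0$ in $(0,\rho_n]$, so $z_n\ge b_1$ by \eqref{P}. The limit of our subsequence does not depend on $b$, $b_1$ or $s$. Hence $\beta^-\le B\le\beta^+$.
\end{proof}

\section{The critical prototype}\label{S4}
In this section $f$ is given by \eqref{proto}. Since $sf(s)-p^*F(s)=(p^*/\ell-1)s^\ell+{\rm const}$,
\begin{equation}\label{betas}
\beta^-=\beta^+=0,\quad\frac1\ell,\quad+\infty\qquad\text{according as}\qquad \ell<p^*-1,\quad\ell=p^*-1,\quad\ell>p^*-1 .
\end{equation}
Put $F_0(s)=s^{p^*}/p^*-s^\ell/\ell$ and $\omega=N-a\ell\in(0,N)$. As in \eqref{Pdot}, positive solutions satisfy
\begin{equation}\label{PP}
\PP:=r^N\Big(\frac{|u'|^p}{p'}+F_0(u)\Big)-amu,\qquad\PP'=-\frac\omega\ell\,r^{N-1}u^\ell .
\end{equation}
At a zero of $u$ we would have $\PP\ge0$. So a solution stays positive once $\PP<0$; in particular $u_d>0$ for all $d>0$.

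Let $U(x)=(1+c_0x^{p'})^{-a}$ be the radial solution of $-\Delta_pU=U^{p^*-1}$ with $U(0)=1$. It decays like $x^{-\kappa}$, so $I_j:=\int_0^\infty x^{N-1}U^j\,dx$ is finite if and only if $j>\gamma$. Note that $p^*-1>\gamma$.

\subsection{The first turning point}
We first define $R_0$ in the two cases where it is finite and positive.

If $\ell>p$ and $\ell\le\gamma$, then $p^*=\gamma p'>\ell\ell'=\ell+\ell'$. So $\ell>p$ and $p^*=\ell+\ell'$ imply $\ell>\gamma$. In that case we set
\[
R_0^N:=NI_{p^*-1}\big((\ell-1)I_{p^*-1}/I_\ell\big)^{\ell-1}.
\]

Let now $\ell=p$ and $N<p^2$, that is, $p<\gamma$. For $\varrho\ge0$, let $W_\varrho$ solve
\[
(x^{N-1}\varphi_p(W'))'=\varrho^px^{N-1}W^{p-1}\ \text{ in }(0,1],\qquad W(1)=1,\quad W'(1)=0 .
\]
Its flux $g=-x^{N-1}\varphi_p(W')$ satisfies $g(x)\le C\varrho^p\int_x^1(t^{N-1}+t^{p-1}g)\,dt$, so it is bounded and $1\le W_\varrho\le Cx^{-\kappa}$. Hence
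\[
\Psi(\varrho):=\int_0^1x^{N-1}W_\varrho^p\,dx
\]
is finite and continuous. The function $Y=|W'/W|^{p-1}$ solves $-Y'=\varrho^p+(N-1)Y/x-(p-1)Y^{p'}$ with $Y(1)=0$. By comparison, $\Psi$ is strictly increasing. Also $\Psi(0)=1/N$, and $\Psi(\varrho)\to+\infty$ as $\varrho\to+\infty$, because $g\ge\varrho^p(1-x^N)/N$. We define $R_0$ by $\Psi(R_0)=1/p$.

\begin{proposition}\label{pr:turn}
Let $\ell<p^*-1$ and $d_n\to+\infty$. If the first positive critical points $r_n$ of $u_n$ exist and converge to $\varrho\in[0,+\infty)$, then $\varrho=R_0$.
\end{proposition}
\begin{proof}
We pass to subsequences freely. Proposition \ref{pr:limit} applies in a large ball, with $B=0$. Thus $u_n(\sigma_n)\to0$ and $B_n:=u_n(r_n)\to0$. Let $\delta_n=d_n^{-1/a}$, so that $\delta_n^N=d_n^{-p^*}$. By scaling, $u_n(\delta_n\,\cdot)/d_n\to U$ in $C^1_{\rm loc}([0,+\infty))$; in particular $r_n/\delta_n\to+\infty$.

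\emph{Step 1: the maximal flux $M_n:=m_n(\rho_n(1))$ satisfies $d_nM_n\to I_{p^*-1}$.}
For fixed $L$, we have $d_nm_n(L\delta_n)\to\int_0^Lx^{N-1}U^{p^*-1}dx$. Take $b=1$, a large $s$, and $\kappa'\in(N/(p^*-1),\kappa)$. At $r=L\delta_n$, the quantities $w$ and $X$ converge to $L^aU(L)$ and $-LU'(L)/U(L)$. These tend to $0$ and $\kappa$ as $L\to+\infty$. So, for $L$ large and then $n$ large, Lemma \ref{le:dich}(ii) gives $X\ge\kappa'$ in $[L\delta_n,\rho_n(s)]$. There $u_n\le Cd_nU(L)(L\delta_n/r)^{\kappa'}$, whence
\[
d_n\int_{L\delta_n}^{\rho_n(s)}t^{N-1}f(u_n)\,dt\le CL^NU(L)^{p^*-1},
\]
with $C$ independent of $L$. The right-hand side tends to $0$ as $L\to+\infty$. Finally $\rho_n(1)\in[\rho_n(s),\sigma_n]$, and we conclude by \eqref{neck}.

\emph{Step 2: two identities.}
Let $A_n=\kappa^{-1}M_n^{1/(p-1)}$, which is comparable to $d_n\delta_n^\kappa=d_n^{-1/(p-1)}$. Since $m_n\le M_n$,
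\begin{equation}\label{dom}
0\le u_n(r)-B_n\le\min\{d_n,A_nr^{-\kappa}\}\le Cd_nU(r/\delta_n)\qquad\text{in }(0,r_n].
\end{equation}
From $m_n(r_n)=0$ and from \eqref{PP} we get
\begin{gather}
M_n=\int_{\rho_n(1)}^{r_n}t^{N-1}\big(u_n^{\ell-1}-u_n^{p^*-1}\big)\,dt,\label{id1}\\
\int_0^{r_n}t^{N-1}u_n^\ell\,dt=\Big(\frac1\omega+o(1)\Big)r_n^NB_n^\ell .\label{id2}
\end{gather}
By \eqref{id1}, $M_n\le r_n^N/N$, so $\sigma_n=o(r_n)$ by \eqref{neck}. In $[\sigma_n,r_n]$ we have $B_n\le u_n\le o(1)$. Therefore
\begin{equation}\label{low}
M_n\ge(1+o(1))\,r_n^NB_n^{\ell-1}/N .
\end{equation}
Set $v_n(x)=u_n(r_nx)/B_n$ and $\eps_n=A_nr_n^{-\kappa}/B_n$. Then $1\le v_n\le1+\eps_nx^{-\kappa}$ in $(0,1]$.

\emph{Step 3: the case $\ell>p$ or $\varrho=0$.}
Choose $\vartheta\in[0,\ell-p]$ with $\kappa\vartheta<p$, and $\vartheta>0$ if $\ell>p$. Then
\[
\int_0^{r_n}t^{N-1}\min\{1,A_nt^{-\kappa}\}^{\ell-1}dt\le CA_n^{p-1+\vartheta}r_n^{p-\kappa\vartheta}=o(M_n).
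\]
For each $\eta>0$, the integrand in \eqref{id1} is at most
\[
t^{N-1}\big[(1+\eta)B_n^{\ell-1}+C_\eta\min\{1,A_nt^{-\kappa}\}^{\ell-1}\big].
\]
Together with \eqref{low} and Step 1, this gives
\begin{equation}\label{bal1}
r_n^NB_n^{\ell-1}=(N+o(1))M_n=(NI_{p^*-1}+o(1))/d_n .
\end{equation}
Hence $\eps_n^{p-1}\le Cr_n^pB_n^{\ell-p}\to0$, and $v_n\to1$ pointwise. By \eqref{id2} and the Brezis--Lieb lemma \cite{BL},
\begin{equation}\label{bal2}
\int_0^1x^{N-1}(v_n-1)^\ell\,dx\to\frac1\omega-\frac1N=\frac{\ell}{N(p^*-\ell)}>0 .
\end{equation}

If $\ell<\gamma$, this integral is $O(\eps_n^\ell)$, a contradiction. If $\ell=\gamma>p$, it is $O(\eps_n^\ell\log d_n)$ by \eqref{dom}. This is again a contradiction, because $r_n^pB_n^{\ell-p}$ is bounded by a negative power of $d_n$, by \eqref{bal1}.

Thus, if $\ell=p$, we must have $N\ge p^2$, and $\varrho=0=R_0$. If $\ell>p$, we must have $\ell>\gamma$. Then \eqref{dom} and dominated convergence give
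\[
\int_0^{r_n}t^{N-1}(u_n-B_n)^\ell dt=(I_\ell+o(1))\,d_n^{\,\ell-p^*}.
\]
Eliminating $B_n$ by means of \eqref{bal1} and \eqref{bal2}, we find
\[
r_n^N=(1+o(1))\,NI_{p^*-1}\Big(\frac{\ell\,I_{p^*-1}}{(p^*-\ell)I_\ell}\Big)^{\ell-1}d_n^{(\ell-1)(p^*-\ell-\ell')}.
\]
So $r_n\to R_0$.

\emph{Step 4: the case $\ell=p$ and $\varrho>0$.}
Here $\omega=p$. By \eqref{low} and \eqref{id2}, $\int_0^{r_n}t^{N-1}u_n^p\,dt\le Cd_n^{-p'}$. On the other hand, for every $L$ this integral is at least
\[
d_n^{\,p-p^*}\Big(\int_0^Lx^{N-1}U^pdx+o(1)\Big).
\]
If $N>p^2$, then $p^*-p<p'$. If $N=p^2$, then $p^*-p=p'$ and $I_p=+\infty$. Both cases are therefore impossible, and $N<p^2$.

By \eqref{id1}, H\"older's inequality and \eqref{id2}, we have $M_n\le CB_n^{p-1}$. So $\eps_n\le C$ and $v_n\le Cx^{-\kappa}$. The function $v_n$ solves $\Delta_pv=r_n^p(v^{p-1}-B_n^{p^*-p}v^{p^*-1})$ with $v(1)=1$ and $v'(1)=0$. Hence $v_n\to W_\varrho$ locally uniformly in $(0,1]$. By dominated convergence, \eqref{id2} gives $\Psi(\varrho)=1/p$.
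\end{proof}

\subsection{The exceptional radii in dimensions three and six}
In this subsection $p=\ell=2$.

\begin{proposition}\label{pr:three}
If $N=3$ and $R=R_0$, then \eqref{LNT} has no non-constant, radially decreasing solution.
\end{proposition}
\begin{proof}
We have $W_\varrho(x)=\chi(\varrho x)/(\varrho x)$, where $\chi(t)=\varrho\cosh(\varrho-t)-\sinh(\varrho-t)$. Integrating the identity $[t(\chi'^2-\chi^2)-\chi\chi']'=-2\chi^2$, we get $2\varrho^3\Psi(\varrho)=\varrho^3-\chi(0)\chi'(0)$. Since $\chi(0)>0$, the radius $R=R_0$ is characterized by $\chi'(0)=0$, that is, $\cosh R=R\sinh R$.

Let $u$ be a radial solution. Then $\zeta=ru$ satisfies $\zeta''=\zeta-\zeta^5/r^4$. Put $\psi=\sinh r\cosh r$ and
\[
E=\frac12(\zeta'\cosh r-\zeta\sinh r)(\zeta'\sinh r-\zeta\cosh r)+\frac{\psi\zeta^6}{6r^4}.
\]
Then $E(0)=0$ and $E'=\frac23r(r\psi'-\psi)u^6$. At $r=R$ the first bracket equals $u(R)(\cosh R-R\sinh R)=0$. Hence
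\[
\int_0^Rr(r\psi'-\psi)\Big(\frac{u(r)}{u(R)}\Big)^6dr=\frac{R^2\psi(R)}4 .
\]
This also holds for $u\equiv1$. Since $r\psi'>\psi$, it cannot hold for a non-constant decreasing $u$.
\end{proof}

\begin{proposition}\label{pr:six}
If $N=6$ and $u_{1/2}'(R)=0$, then $u_d'(R)\ne0$ for all large $d$.
\end{proposition}
\begin{proof}
Suppose that $u_d'(R)=0$ along a sequence $d\to+\infty$, whose index we omit. Since $f(s)=s^2-s$, the function $\eta=u_d-u_{1/2}$ satisfies
\[
-\Delta\eta=\eta^2+V\eta,\qquad\eta'(R)=0,\qquad V:=2u_{1/2}-1=\frac{r^2}{24}+O(r^4).
\]
Define $\delta\to0$ by $\eta(0)=\delta^{-2}$. Then $\delta^2\eta(\delta\,\cdot)\to U=(1+x^2/24)^{-2}$ in $C^1_{\rm loc}$. Fix $r_0<R$ so small that, in $(0,r_0]$,
\[
0<r^2V\le1,\qquad cr^2\le V+\tfrac12rV'\le Cr^2 .
\]
Let $r_1$ be the first zero of $\eta$ in $(0,r_0]$, or $r_1=r_0$ if there is none. Note that $r_1/\delta\to+\infty$. The Pohozaev identity reads
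\begin{equation}\label{P6}
P(r):=r^6\Big(\frac{\eta'^2}2+\frac{\eta^3}3+\frac{V\eta^2}2\Big)+2r^5\eta\eta'=\int_0^r\Big(V+\frac{tV'}2\Big)\eta^2t^5\,dt .
\end{equation}

\emph{Step 1: estimates in $(0,r_1]$.}
Put $w=r^2\eta$, $X=-r\eta'/\eta$ and $e=\frac23w+r^2V$. In $(0,r_1)$, the inequality $P\ge0$ means $(X-2)^2\ge4-e$. Thus $|X-2|>1$ wherever $w\le1$. For a large fixed $L$, we have $w<1$ and $X>3$ at $r=L\delta$. Since $\dot w=(2-X)w$, both inequalities persist in $[L\delta,r_1)$, and there $w\le L\delta/r$. Consequently
\[
r\frac d{dr}\log(r^4\eta)=4-X\le\frac e2,\qquad\int_{L\delta}^{r_1}e\,\frac{dr}r\le C .
\]
So $\eta\le C\delta^2(\delta+r)^{-4}$ in $[0,r_1]$. It follows that the increasing function $\mu(r):=-r^5\eta'=\int_0^rt^5(\eta^2+V\eta)\,dt$ satisfies $c\delta^2\le\mu\le C\delta^2$ in $[\delta,r_1]$. By integration, $\eta\ge c\delta^2(r^{-4}-r_1^{-4})$ in the same interval. The two sides of \eqref{P6} now give
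\[
c\delta^4\log\frac{r_1}{2\delta}\le P(r_1)\le C\delta^4\log\frac1\delta,\qquad P(r_1)\le C\delta^4r_1^{-4}.
\]
Therefore $r_1\to0$. In particular, eventually $\eta(r_1)=0$ and $P(r_1)=\mu(r_1)^2/(2r_1^4)$. Hence
\[
\eps:=\frac{\mu(r_1)}{4r_1^4}=\frac{P(r_1)}{2\mu(r_1)}\le C\delta^2\log\frac1\delta .
\]

\emph{Step 2: conclusion.}
In $[r_1,R]$ we have
\[
\eta(r)=-\eps\Big(1-\frac{r_1^4}{r^4}\Big)-\int_{r_1}^rt^{-5}\int_{r_1}^t\tau^5(V+\eta)\eta\,d\tau\,dt .
\]
Gronwall's lemma, applied as long as $|\eta|\le1$, shows that $|\eta|\le C\eps$ in the whole of $[r_1,R]$. Since $r_1\to0$, we deduce that $\eta/\eps\to-\phi$ in $C^1_{\rm loc}((0,R])$. Here $\phi$ is the regular radial solution of $-\Delta\phi=V\phi$ with $\phi(0)=1$. Thus $\phi'(R)=0$, and Green's formula gives
\[
0=\int_0^Rt^5\eta^2\phi\,dt\ge\frac12\int_0^\delta t^5\eta^2dt-C\eps^2\ge c\delta^2-C\delta^4\log^2\frac1\delta .
\]
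This is false for small $\delta$.
\end{proof}

\subsection{Unbounded sequences of solutions}

\begin{proposition}\label{pr:fail}
Let $\ell>p^*-1$ and $p\ge2N/(N+1)$. For every $R$ in a nonempty open interval, there is a sequence $d_j\to+\infty$ with $m_{d_j}(R)=0$.
\end{proposition}
\begin{proof}
In the variables $t=\log r$, $w=r^au$, $v=r^{-a}m$, the equation becomes
\begin{equation}\label{EF}
\dot w=aw-\varphi_{p'}(v),\qquad\dot v=-av+w^{p^*-1}-e^{\omega t}w^{\ell-1}.
\end{equation}
Put $\HH=|v|^{p'}/p'-avw+w^{p^*}/p^*$ for $w\ge0$. Then \eqref{PP} reads
\begin{equation}\label{PH}
\PP=\HH-\frac{e^{\omega t}w^\ell}\ell,\qquad\dot\PP=-\frac\omega\ell\,e^{\omega t}w^\ell .
\end{equation}
The function $\HH$ is coercive, and its minimum $\HH_0$ is negative. It is the Hamiltonian of the autonomous system obtained from \eqref{EF} as $t\to-\infty$. The set $\{\HH=0\}$ consists of the origin and of one homoclinic orbit, on which $w$ ranges over $(0,\bar w]$, where $\bar w^{p^*-p}=p^*a^p/p$. On the compact set $\mathcal N=\{\HH\le\HH_0/2\}$ we have $v>0$ and $w_-\le w\le w_+$, for some $0<w_-<w_+<\bar w$.

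\emph{Step 1: a singular solution.}
By \eqref{PH}, we can fix $t_0$ so negative that every solution with $\HH(t_0)<3\HH_0/4$ remains in $\mathcal N$ for all $t\le t_0$. Let $u$ be such a solution. It has $\PP\le\PP(t_0)<0$ for $t\ge t_0$, so it is positive in $(0,+\infty)$.

We claim that $u'$ vanishes at some $R_1>e^{t_0}$. Otherwise $u$ decreases to a zero of $f$, and there are two cases.

If $u\to0$, then $m$ is eventually decreasing, hence bounded. The energy $|u'|^p/p'+F_0(u)$ decreases to $0$. So $\PP\ge-amu\to0$, a contradiction.

If $u\to1$, then $m$ is increasing, so $u-1\ge\kappa^{-1}m^{1/(p-1)}r^{-\kappa}$. Also $f(u)\ge c(u-1)$ for large $r$. For $p<2$ our assumption says that $\kappa\le N$, so $\dot m\ge cm^{1/(p-1)}$ and $m$ blows up at a finite radius. For $p\ge2$ we get $\dot m\ge cr^N(u-1)^{p-1}\ge cr^pm$, which is incompatible with $m'\le Cr^{N-1}$. The claim is proved.

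By continuous dependence, for each $R$ close to $R_1$, the solution $(u^*,m^*)$ with $u^*(R)=u(R_1)$ and $m^*(R)=0$ is positive in $[e^{t_0},R]$ and has $\HH(t_0)<3\HH_0/4$. Fix such an $R$. Then $w_-\le r^au^*\le w_+$ for small $r$.

\emph{Step 2: the number of zeros of $u^*-u_d$ in $(0,R)$ diverges as $d\to+\infty$.}
Along $u_d$ we have $\PP<0$. By \eqref{PH} and $\ell<p^*$, the pair $(w,v)$ is bounded for $r\le R$, and $|\HH|\le Ce^{\omega t}$, uniformly in $d$. So every sequence $d_n\to+\infty$ has a subsequence for which $u_n$ converges in $C^1_{\rm loc}((0,R])$ to a solution $u$ with the same bounds. It is enough to show that $u^*-u$ changes sign infinitely often.

First, $u(r)\to+\infty$ as $r\to0$. Indeed, let $b>2$. Since $\beta^-=+\infty$, there is $s>b$ such that $P_b\le0$ as long as $u_n\ge s$. If $u_n$ first reaches $s$ at $\rho$, then $z(\rho)\ge b$ by \eqref{P}. This means that $\kappa^{-1}m_n(\rho)^{1/(p-1)}\rho^{-\kappa}\le s-b$. For $r>\rho$, as long as $u_n\ge b-1$, we have $0<m_n(r)\le m_n(\rho)+Cr^N$. Hence, for each $\eps>0$,
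\[
u_n(r)\ge s-(1+\eps)(s-b)-C_\eps r^{p'} .
\]
Choosing $\eps$ small, we see that $u_n\ge b-1$ in an interval $(0,r_b]$ independent of $n$. This proves the assertion, and it shows that $m\ge0$ near $0$.

Next, $w$ does not tend to $0$ as $t\to-\infty$. Suppose that it does. By \eqref{Zdot} with $b=0$, we have $\dot Z\le-(N-p)h(X)+w^{p^*-p}$. So there is $T$ such that $\dot Z<0$ whenever $t\le T$ and $X=a$. If $X(t_1)\ge a$ for some $t_1\le T$, then $X\ge a$ for all $t\le t_1$. This gives $w\ge w(t_1)>0$ for $t\le t_1$, which is excluded. Hence $X<a$ and $w$ increases for $t\le T$. As $v$ is bounded, \eqref{EF} gives
\[
v(t)\le\int_{-\infty}^te^{-a(t-\tau)}w^{p^*-1}d\tau\le\frac{w(t)^{p^*-1}}{a},\qquad\text{so}\qquad X\le Cw^{\frac{p^*-p}{p-1}} .
\]
Thus $X\to0$, and $w$ decays exponentially as $t\to-\infty$. Then $X$ is integrable near $-\infty$, and $u$ is bounded, a contradiction.

The $\alpha$-limit set of $(w,v)$ is closed, invariant for the autonomous system, contained in $\{\HH=0\}$, and different from the origin. It is therefore the whole of $\{\HH=0\}$. So $\liminf w=0<w_-$ and $\limsup w=\bar w>w_+$ as $t\to-\infty$, which proves Step 2.

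\emph{Step 3: conclusion.}
By uniqueness, the vector $(u^*-u_d,m^*-m_d)$ does not vanish in $(0,R]$. Its first component is positive near $0$, locally uniformly in $d$. Let $\Theta_d$ be its continuous polar angle, with $|\Theta_d|<\pi/2$ near $0$. Then $\Theta_d(R)$ is continuous in $d$. Where $u^*=u_d$, the sign of $(u^*-u_d)'$ is opposite to that of $m^*-m_d$, so $\Theta_d'>0$. By Step 2, $\Theta_d(R)\to+\infty$ as $d\to+\infty$. Hence $\Theta_{d_j}(R)\in\pi\mathbb Z$ along a sequence $d_j\to+\infty$, and $m_{d_j}(R)=m^*(R)=0$.
\end{proof}

\section{Proof of the main results}\label{S5}
If $u_n$ are radial solutions of \eqref{main} with $\|u_n\|_{C^1}\to+\infty$, then $u_n(0)\to+\infty$ by \eqref{energy}. Since $u_n'(R)=0$, the sequence $(u_n(0))$ is inelastic.

\begin{proof}[Proof of Theorem \ref{th:bound}]
By Lemmas \ref{le:growth} and \ref{le:TM} and Proposition \ref{pr:limit}, there is no inelastic sequence under $(f_\infty)$.
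\end{proof}

\begin{proof}[Proof of Theorem \ref{th:limit}]
The convergence is given by Proposition \ref{pr:limit}. It implies $u_B'(R)=0$, which proves (ii).

Let $\beta^+=0$, and let $d_n\to+\infty$ be any sequence such that $u_n$ has a first critical point $r_n\le R$. Along a subsequence, $u_n<1$ in $[\sigma_n,R]$, with $\sigma_n<r_n$. Thus $u_n-1$ has only one zero in $(0,R]$, and $\theta_{d_n}(R)<3\pi/2$. We have shown that
\begin{equation}\label{twopi}
\theta_d(R)<2\pi\qquad\text{for all large }d .
\end{equation}
A solution with $u(0)$ large therefore has $\theta_d(R)=\pi$, and so it is decreasing. This proves (i).
\end{proof}

For Theorem \ref{th:mult}(ii) we need the following analogue of the rotation estimate in \cite{BCN2}. It is proved in the Appendix.

\begin{proposition}\label{pr:rot}
Assume either $(f_\infty)$, or $p<N$ and $\beta^+=0$. For each $k$ there is $R_*(k)$ such that, if $R>R_*(k)$, then $\theta_{\hat d}(R)>k\pi$ for some $\hat d>1$.
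\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:mult}]
We have $\theta_d(R)<j_0\pi$ for all large $d$. Under $(f_\infty)$, this holds because $u_d'$ cannot vanish in $(0,R]$ for large $d$. If $\beta^+=0$, it is \eqref{twopi}.

In case (i), $\theta_d(R)>k\pi$ for $d$ close to $1$, by Lemma \ref{le:near1}. So $\theta_d(R)$ takes each value $j\pi$ with $j_0\le j\le k$.

In case (ii), $\theta_d(R)<\pi$ for $d$ close to $1$. With $\hat d$ as in Proposition \ref{pr:rot}, the function $\theta_d(R)$ takes the values $\pi,\dots,k\pi$ in $(1,\hat d)$, and the values $j_0\pi,\dots,k\pi$ in $(\hat d,+\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:proto}]
(i) By \eqref{betas} and Theorem \ref{th:limit}(i), solutions with $u(0)$ large are decreasing, and $R$ is their first critical point. If $u(0)$ is unbounded, Proposition \ref{pr:turn} gives $R=R_0$. If $R<R_0$, the same proposition shows that $u_d'$ has no zero in $(0,R]$ for large $d$. Then $\theta_d(R)<\pi$, and the previous proof works with $j_0=1$.

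(ii) Apply \eqref{betas} and Theorem \ref{th:limit}(ii). The critical points of $u_{1/\ell}$ are isolated, because $f(u_{1/\ell})\ne0$ at each of them.

(iii) This is Proposition \ref{pr:fail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:LNT}]
Here $p=\ell=2$. For $N=4,5$ we are in case (i) of Theorem \ref{th:proto}, with $R_0=0$. For $N=3$ the same case leaves only $R=R_0$. There, solutions with $u(0)$ large would be decreasing, and Proposition \ref{pr:three} excludes them. For $N=6$ we combine case (ii) with Proposition \ref{pr:six}. For $N\ge7$ we have $2>2^*-1$, and case (iii) applies.
\end{proof}

\section{Appendix}
\begin{proof}[Proof of Proposition \ref{pr:rot}]
Let $H_d$ be the energy of $u_d$, and fix $0<E<\min\{F(0),F(2)\}$. Where $H_d\le E$, we have $0<u_d<2$ and $|u_d'|\le C$.

We claim that $H_d(R/2)>E$ for some $d>1$. Otherwise, take $d_n\to+\infty$. Each $u_n$ either has a critical point in $(0,R/2]$, or is decreasing and positive there. In both cases the sequence is inelastic. Under $(f_\infty)$ this is impossible. If $\beta^+=0$, Proposition \ref{pr:limit} gives $H_{d_n}(R/2)\to F(0)>E$ along a subsequence, which is again a contradiction.

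Since $H_1\equiv0$, there is $\hat d>1$ with $H_{\hat d}(R/2)=E$. By \eqref{energy},
\[
2^{-(N-1)p'}E\le H_{\hat d}\le E\qquad\text{in }[R/2,R].
\]
Put $u=u_{\hat d}$ and $\xi=r^{1-N}m_{\hat d}$. For $r\in[R/2,R]$, the pair $(u,\xi)$ lies in a compact subset of $\{u>0\}\setminus\{(1,0)\}$ which is independent of $R$. The polar angle $\alpha$ of $(u-1,\xi)$ thus satisfies
\[
\alpha'=\frac{(u-1)f(u)+|\xi|^{p'}-\frac{N-1}r(u-1)\xi}{(u-1)^2+\xi^2}\ge c-\frac CR,
\]
with $c,C$ independent of $R$. The vectors $(u-1,\xi)$ and $(u-1,m_{\hat d})$ always lie in the same quadrant. Therefore $\theta_{\hat d}(R)\ge(cR-C)/2-\pi$, which exceeds $k\pi$ for large $R$.
\end{proof}

\end{document}
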